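\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\flip}{\mathtt{flip}}
\newcommand{\get}{\mathtt{get}}

\title{The Price of Unique Representation:\\ Polynomial Write Bounds for Range Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data structure is uniquely represented (UR), or strongly history independent, if its memory is determined by its logical state and a random seed. Hash tables, search trees and B-Trees have UR versions that are about as fast as the ordinary ones. We show that this fails for range updates, where unique representation causes an exponential slowdown.

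Consider $n$ points in the plane that carry one bit each, and updates that flip the bits in an axis-parallel rectangle. A weakly history independent range tree needs $O(\log^2 n)$ time per operation. We prove that the best UR structure needs $\widetilde\Theta((n/b)^{1/3})$ block-writes per update, for blocks of $b$ bits. For every $\eps>0$, we also give a problem on tables that has a constant-time, linear-space, weakly history independent solution, but needs $\Omega(n^{1-\eps}/b)$ block-writes in every UR structure. The lower bounds hold in the cell-probe model, for expected amortized cost, whatever the space and query time. They answer, in this general model, the question of Naor and Teague [STOC'01] whether strong history independence is harder to obtain than weak history independence.
\end{abstract}

\section{Introduction}

A dynamic data structure usually has many ways to store the same content, and it uses this freedom to postpone work. The postponed work is a record of past operations, which anyone who obtains a copy of the memory can read. Removing the freedom removes the record. The basic question of the area is how much efficiency is lost by doing so.

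\subparagraph{Range Trees and lazy updates}
A standard way to postpone work is to leave a \emph{tag} at a tree node instead of changing all items below it (see e.g.~\cite{LR21}). In a range tree on $n$ points in the plane, the points of a rectangle are the disjoint union of $O(\log^2 n)$ canonical sets, and each point lies in $O(\log^2 n)$ canonical sets~\cite[Chapter~5]{BCKO08}. With one tag per canonical set, $O(\log^2 n)$ time suffices to add a value to all points of a rectangle, or to read the value of a point. For a table with a constant number of columns, tags even allow us to update all rows with a given entry in constant time. In both cases, many different assignments of tags describe the same values.

\subparagraph{Upper bounds for Unique Representation}
Naor and Teague~\cite{NT01} distinguish two guarantees. A structure is \emph{weakly history independent} (WHI) if the distribution of one snapshot of its memory depends only on the logical state. It is \emph{strongly history independent} if the joint distribution of several snapshots depends only on the logical states at those times. When all operations can be undone, the strong guarantee amounts to being \emph{uniquely represented} (UR): once the initial random choices are made, each logical state has one memory state~\cite{HHMPR05}.

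Randomization has made UR inexpensive for many problems. Examples are Treaps~\cite{SA96}, hash tables~\cite{NT01,BG07}, geometric search structures~\cite{BGV08}, and B-Treaps for external memory~\cite{Gol09}. Our starting point is the work of Safavi and Seybold~\cite{SS23}, which shows that UR is also compatible with very few writes. Their search trees, with $\alpha$ keys per block, have asymptotic load $1-\eps$ and perform $O(\eps^{-1}+\log_\alpha(n)/\alpha)$ expected block-writes per update. We ask whether such write-efficiency is possible in general.

\subparagraph{Lower bounds for Unique Representation}
Naor and Teague asked whether their two guarantees are equally hard to obtain. Large gaps are known for restricted classes of algorithms. Deterministic UR dictionaries in pointer models need polynomial time~\cite{Sny77,ST94,AO95}, a cost that randomization removes. Buchbinder and Petrank~\cite{BP03} separate the two guarantees for comparison-based heaps and queues.

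Other bounds rely on a restriction of space. These include the impossibility result on resizing in~\cite{HHMPR05} and Kuszmaul's bound for allocation in nearly full arrays~\cite{Kus23}. The closest result to ours is due to Li, Liang, Yu and Zhou~\cite{LLYZ23}, who gave the first cell-probe separation between a problem and its UR version. They show that a UR dictionary with $n$ keys from a universe of size $U=n^{1+\Theta(1)}$, and $R$ redundant bits, needs $\Omega(\log\frac{n\log U}{R})$ time. This bound is at most logarithmic, and it becomes a constant once a constant fraction of extra space is allowed.

For comparison, cell-probe lower bounds for unrestricted dynamic structures are of order about $\log^2 n$~\cite{Lar12}, and polynomial bounds are known for non-adaptive algorithms~\cite{BL15}. Note also that an operation such as `erase everything' is trivially expensive under either guarantee. That cost separates neither guarantee from the other, and it vanishes under amortization.

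\begin{table}[t]\centering\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
Problem & Restriction & non-UR & UR\\\hline
Heap~\cite{BP03} & comparisons & $O(\log n)$ & $\Omega(n)$\\
Dictionary~\cite{BFKKL22,LLYZ23} & $O(n)$ extra bits & $O(\log^* n)$ & $\Omega(\log\log n)$\\\hline
Rectangles in the plane & none & $O(\log^2 n)$ & $\widetilde\Theta((n/b)^{1/3})$\\
Table, $3$ columns & none & $O(1)$ & $\Omega(n^{1/4}/b)$\\
Table, $O(\eps^{-2})$ columns & none & $O(1)$ & $\Omega(n^{1-\eps}/b)$\\
Table, $O(\log^2 n)$ columns & none & $O(\log^2 n)$ & $\widetilde\Theta(n/b)$
\end{tabular}
\caption{Cost per operation in earlier separations (top) and in this paper (bottom). Blocks have $b$ bits, $\eps>0$ is fixed, and $\widetilde\Theta$ hides factors polylogarithmic in $n$. The non-UR structures in the bottom part are WHI.}\label{tab}
\end{table}

\subsection{Contribution and Paper Outline}
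We prove that unique representation can raise the cost of an operation from constant to almost linear. We know of no earlier superconstant cell-probe separation of UR from WHI structures without a space restriction. Our lower bounds count block-writes only. They allow arbitrary encodings, arbitrarily slow queries that err with probability $1/3$, and a large main memory that need not be UR. Table~\ref{tab} lists the results.

Section~\ref{sec:structures} defines the problems and gives a deterministic UR structure for rectangles, the \emph{cycle tree}, with $O((n/b)^{1/3}\log n)$ block accesses per operation. Section~\ref{sec:fourier} shows that every UR structure must write many blocks if every nonempty set of points meets a random range in an odd number of points sufficiently often. Section~\ref{sec:plane} contains the main combinatorial step. It constructs a planar point set with this property, which yields the nearly matching bound $\Omega((n/b)^{1/3}/\log^4 n)$. Section~\ref{sec:tables} proves the bounds for tables. Section~\ref{sec:bases} determines the UR write cost of \emph{every} family of ranges, up to a factor $O(b\log n)$. Appendix~\ref{app:approx} extends the separations to statistical and computational versions of strong history independence.

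The hard instances are obtained by the probabilistic method. All our bounds concern range updates; they do not apply to dictionaries that only insert and delete keys.

\section{Range Updates and Cycle Trees}\label{sec:structures}

A \emph{range space} consists of a fixed set $P$ of $n$ points and a family $\R$ of subsets of $P$, the ranges. We assume that the empty set and all singletons are ranges. The logical state is a vector $x\in\F_2^P$, initially zero, and $x_p$ is the \emph{mark} of $p$. We identify subsets of $P$ with their indicator vectors and write $\langle Z,x\rangle=\sum_{p\in Z}x_p \bmod 2$. There are two operations:
\begin{itemize}
\item $\flip(R)$ replaces $x$ by $x+R$, for a range $R\in\R$;
\item $\get(p)$ returns $x_p$.
\end{itemize}
In the \emph{rectangle problem}, $P$ lies in the plane and the ranges are cut out by axis-parallel rectangles. In the \emph{table problem}, the points are the rows of a table with $d$ columns and entries in $[n]=\{1,\dots,n\}$. A range is a single row, or the set of all rows with a given entry in a given column. Lower bounds for flips also hold for range addition on $w$-bit words modulo $2^w$, because adding $2^{w-1}$ flips the leading bit. Logarithms are binary.

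The External Memory (EM) consists of at most $2^b$ blocks of $b$ bits, where $\log n\le b\le n$. Thus we only assume that an address fits in a block. We count block-reads and block-writes. Computation and knowledge of the fixed range space are free, except where we state RAM running times. The case $b=\Theta(\log n)$ is the usual cell-probe model, whose lower bounds apply to the word RAM.

A UR structure draws a seed $r$ of any length, which it can read for free. Whenever its logical state is $x$, the content of EM is a fixed string $\phi_r(x)$. Let $\dist$ be the number of blocks in which two contents differ. The \emph{write cost} of the structure is
\[
t=\max_{x\in\F_2^P,\ R\in\R}\ \E_r\big[\dist(\phi_r(x),\phi_r(x+R))\big].
\]
Amortization cannot avoid this cost. Take a maximizing pair $(x,R)$, reach $x$ with at most $n$ flips, and then repeat $\flip(R)$ another $n$ times. This sequence does not depend on $r$, and it causes at least $nt$ expected block-writes.

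The lower bounds of Sections~\ref{sec:fourier}--\ref{sec:tables} permit two relaxations. First, each query of a fixed operation sequence may err with probability $1/3$. Second, the structure may keep $n/20$ bits in Main Memory (MM) between operations. These bits are free to access and may depend on the history. We call a structure \emph{exact} if it uses neither relaxation.

\subparagraph{Weak History Independence: random tags}
Lazy updates are easy to hide from an observer who sees the memory once.

\begin{observation}\label{obs:whi}
The rectangle problem has a WHI solution with $O(\log^2 n)$ worst-case time per operation on a RAM. The table problem has a WHI solution with $O(dn)$ mutable bits, in which $\flip$ changes one bit and takes $O(1)$ time, and $\get$ takes $O(d)$ time.
\end{observation}
\begin{proof}
Let $\mathcal C$ be the family of canonical sets of a range tree, or the family of all ranges of the table. Store a tag $\tau_C\in\F_2$ for each $C\in\mathcal C$ and a bit $c_p$ for each point, with the invariant $x_p=c_p+\sum_{C\ni p}\tau_C$. At initialization, draw the tags uniformly and set the bits $c_p$ accordingly. An update partitions its range into sets of $\mathcal C$, in a fixed way, and toggles their tags. A query evaluates the invariant. After any fixed sequence of operations the tags are still uniform, and the bits $c_p$ are determined by the tags and $x$. So the distribution of the memory depends on $x$ only.
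\end{proof}

\subsection{Searching and Updating via Short Cycles}

Our UR structure for rectangles stores $n$ linearly independent parities $\langle Z,x\rangle$. We choose the sets $Z$ so that a rectangle meets only a few of them in an odd number of points. We replace coordinates by their ranks, breaking ties lexicographically. Then $P\subseteq[n]^2$ has distinct coordinates on both axes, and rectangles are products of integer intervals.

Let $m\le 16n$ be a positive multiple of $16$, and let $S\subseteq P$ have at most $m$ points. Sort $S$ by the first coordinate and cut it into at most $m/16$ \emph{groups} of at most $16$ consecutive points. Do the same for the second coordinate. The next lemma is a variant of short cycle decompositions~\cite{CGPSSW18} and of the decongestion lemma of Freedman and Hastings~\cite{FH21}.

\begin{lemma}\label{lem:cycles}
There are sets $Z_1,\dots,Z_k\subseteq S$ and pivots $p_i\in Z_i$ such that
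\begin{enumerate}
\item $p_i\notin Z_j$ for $j>i$, and $S'=S\setminus\{p_1,\dots,p_k\}$ has at most $m/2$ points;
\item each $Z_i$ meets each group in an even number of points;
\item each point lies in at most $5\log m$ of the sets.
\end{enumerate}
\end{lemma}
\begin{proof}
Form a bipartite multigraph whose vertices are the groups. Each point is an edge between its two groups. There are at most $m/8$ vertices.

Any $m/4$ edges contain a cycle of length at most $2\log m$, where two parallel edges count as a cycle. To see this, repeatedly delete vertices of degree at most two. Deleting all vertices would remove fewer than $m/4$ edges, so a subgraph of minimum degree three remains. It has more than $m/8$ non-backtracking walks of length $\lceil\log(m/8)\rceil$ from any vertex. Two of them end at the same vertex, which gives the cycle.

While more than $m/2$ edges remain, perform the following round. Select edge-disjoint cycles of length at most $2\log m$ until fewer than $m/4$ edges are unselected. Append these cycles to the list $Z_1,Z_2,\dots$, and delete one edge of each, which is its pivot. A round deletes more than $m/(8\log m)$ edges, so there are at most $4\log m+1$ rounds. Each edge is selected at most once per round, which gives the third property. The first holds by construction, and the second holds because all degrees in a cycle are even.
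\end{proof}

The \emph{cycle tree} is built on a kd-tree for $P$. Its root has the cell $[n]^2$, and cells are split at the median point, alternating between the coordinates. We stop at the first depth $h$ at which all cells have at most $m$ points, so $2^h=O(n/m)$. For a leaf $v$, let $S_v$ be the points in its cell. For a node $v$ with children $u$ and $u'$, let $S_v=S'_u\cup S'_{u'}$. In both cases $|S_v|\le m$, and Lemma~\ref{lem:cycles} defines the sets of $v$ and the survivors $S'_v$.

Each node stores the parities of its sets in consecutive bits. The root also stores the marks of its survivors. Each point is a pivot exactly once or survives at the root, so we store exactly $n$ bits. They are a function of $x$.

\begin{theorem}[Cycle Trees]\label{thm:upper}
The rectangle problem has an exact, deterministic UR solution with $n$ mutable bits, in which every operation reads and writes $O((n/b)^{1/3}\log n)$ blocks. On a RAM, cycle trees achieve $O(n^{1/3}\log^2 n)$ worst-case time with $O(n\log n)$ words of read-only data that depend only on $P$.
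\end{theorem}
\begin{proof}
For $\get(p)$, descend from the root to the leaf of $p$. On entering a node $v$ we know the marks of $S'_v$. By the first property of Lemma~\ref{lem:cycles}, the parities of $v$ give the marks of its pivots in the order $p_k,\dots,p_1$. We then know the marks of $S_v$, which include those of the survivors of the next node. This reads $O(1+m/b)$ blocks per level.

For $\flip(R)$, first update the marks stored at the root. All sets of a node have even size and lie in its cell. So its parities change only if the cell is \emph{crossed}, i.e.\ it meets $R$ and is not contained in $R$. A crossed cell meets one of the four lines through the sides of $R$. An axis-parallel line meets $O(2^{i/2})$ cells of depth $i$, since it enters only one child at every second level. Hence $O(\sqrt{n/m})$ cells are crossed.

At most four cells per level contain a corner of $R$, and we update all affected parities of these nodes. Any other crossed cell has one of its two side intervals inside the corresponding interval of $R$. For such a node $v$, the set $R\cap S_v$ is consecutive in one of the two orders. It is therefore a union of groups and at most $30$ further points. Flipping a whole group changes no parity. For each further point, we toggle the $O(\log m)$ parities that involve it.

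Both operations thus access $O(\sqrt{n/m}\,\log m+(1+m/b)\log n)$ blocks. The choice $m=16\lceil n^{1/3}b^{2/3}\rceil$ gives the first claim. On a RAM, each node keeps its two sorted orders and the incidences between its points and sets. A node on a query path or with a corner takes $O(m\log m)$ time, and any other crossed node takes $O(\log m)$ time. The choice $m=16\lceil n^{1/3}\rceil$ gives the second claim.
\end{proof}

\section{Bounds for Block-Writes using a Fourier Analysis}\label{sec:fourier}

For a distribution $\mu$ on the ranges and a set $Z\subseteq P$, define
\[
\lambda(Z)=\Pr_{R\sim\mu}\big[\,|Z\cap R|\text{ is odd}\,\big].
\]
This is the probability that a random update changes the parity $\langle Z,x\rangle$. A general UR structure need not store parities, but the Fourier expansion reduces its write cost to these numbers. The argument follows the non-embeddability proofs for expanders~\cite{LLR95}, and in particular that of Khot and Naor~\cite{KN06} for quotients of the cube by a code. We add an entropy estimate for single blocks to obtain the right dependence on $b$.

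Fix a map $\phi$ from logical states to EM contents, and let $X$ be uniform in $\F_2^P$. For each address and each $b$-bit string, consider the function $f:\F_2^P\to\{0,1\}$ that indicates whether $\phi(x)$ has this string at this address. Sums over $f$ range over these at most $2^{2b}$ indicators. Put
\[
\hat f(Z)=\E\big[f(X)(-1)^{\langle Z,X\rangle}\big],\qquad a_f=\E[f(X)],\qquad W(Z)=\sum_f\hat f(Z)^2 .
\]

\begin{lemma}\label{lem:parseval}
For every random vector $Y\in\F_2^P$ that is independent of $X$,
\[
\E\big[\dist(\phi(X),\phi(X+Y))\big]=2\sum_Z W(Z)\Pr[\langle Z,Y\rangle=1].
\]
\end{lemma}
\begin{proof}
A block that changes alters exactly two indicators, so $\dist(\phi(x),\phi(x'))=\frac12\sum_f(f(x)-f(x'))^2$. For fixed $y$, the Fourier coefficient of $x\mapsto f(x)-f(x+y)$ at $Z$ is $2\hat f(Z)$ if $\langle Z,y\rangle=1$, and zero otherwise. Apply Parseval's identity and average over $Y$.
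\end{proof}

Call an indicator \emph{frequent} if $a_f\ge2^{-3b}$. The frequent indicators account for almost all of the Shannon entropy $H$ of the memory.

\begin{lemma}\label{lem:entropy}
We have $H(\phi(X))\le 2+\sum_{f\text{ frequent}}a_f\log(1/a_f)$.
\end{lemma}
\begin{proof}
The entropy is at most the sum of the entropies of the blocks, which is $\sum_fa_f\log(1/a_f)$. The function $a\log(1/a)$ increases on $[0,1/8]$. So the indicators that are not frequent contribute at most $2^{2b}\cdot 3b\,2^{-3b}\le2$.
\end{proof}

We use the small-set expansion theorem, a standard consequence of hypercontractivity~\cite[Section~9.5]{OD14}. For a function $f:\F_2^n\to\{0,1\}$ with mean $a$, and $0\le\rho\le1$, it states that
\begin{equation}\label{eq:sse}
\sum_Z\rho^{|Z|}\hat f(Z)^2\le a^{2/(1+\rho)} .
\end{equation}

\begin{lemma}\label{lem:level}
Every frequent $f$ satisfies $\sum_Z\hat f(Z)^2\min\{|Z|,3b\}\ge\frac14a_f\log(1/a_f)$.
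\end{lemma}
\begin{proof}
Let $k=3b$ and $\rho=1-1/k$. Then $\min\{|Z|,k\}\ge k(1-\rho^{|Z|})$ and $2/(1+\rho)\ge1+1/(2k)$. Since $\sum_Z\hat f(Z)^2=a_f$, inequality~\eqref{eq:sse} shows that the left side is at least $ka_f(1-2^{-s})$, where $s=\log(1/a_f)/(2k)$. As $f$ is frequent, we have $0\le s\le1/2$, and hence $1-2^{-s}\ge s/2$.
\end{proof}

\begin{theorem}[Writes]\label{thm:writes}
Suppose that some distribution on the ranges satisfies $\lambda(Z)\ge\gamma\min\{|Z|,3b\}$ for all $Z\subseteq P$. Then every UR structure for $(P,\R)$ has write cost at least $\gamma\,(0.015\,n-1)$.
\end{theorem}
\begin{proof}
Fix the seed, and let $\phi=\phi_r$ and $R\sim\mu$. Lemmas~\ref{lem:parseval}, \ref{lem:level} and~\ref{lem:entropy} give
\begin{equation}\label{eq:fixedseed}
\E\big[\dist(\phi(X),\phi(X+R))\big]\ \ge\ 2\gamma\sum_f\sum_Z\hat f(Z)^2\min\{|Z|,3b\}\ \ge\ \frac\gamma2\big(H(\phi(X))-2\big).
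\end{equation}
Averaging over the seed yields $t\ge\frac\gamma2\,(H(\phi_r(X)\mid r)-2)$.

To bound this entropy, reach the state $X$ by flipping single points, and let $C$ be the resulting content of MM. For each $p$, the answer to $\get(p)$ is computed from $r$, $\phi_r(X)$, $C$ and fresh coins. It equals $X_p$ with probability at least $2/3$. The binary entropy of $1/3$ is below $0.92$, so Fano's inequality and subadditivity give $H(X\mid r,\phi_r(X),C)\le0.92\,n$. Since $X$ is independent of $r$,
\[
0.08\,n\ \le\ I(X;\phi_r(X),C\mid r)\ \le\ H(\phi_r(X)\mid r)+n/20 .
\]
Thus $H(\phi_r(X)\mid r)\ge0.03\,n$.
\end{proof}

Taking $\gamma=\delta/(3b)$ gives a simpler criterion.

\begin{corollary}\label{cor:gap}
If $\lambda(Z)\ge\delta$ for all nonempty $Z\subseteq P$, then every UR structure has write cost $\Omega(\delta n/b)$.
\end{corollary}

\section{Bounds for Rectangles using a Level-by-Level Count}\label{sec:plane}

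We look for a point set and a random rectangle such that $\lambda(Z)$ is at least $(|Z|/n)^{2/3}$, up to logarithmic factors, for all $2^n$ sets $Z$ simultaneously. We take random points in $[0,1)^2$ and remove a small number of exceptions.

Fix an integer $\ell\ge1$. For $0\le q\le\ell$, an \emph{$\ell$-box of shape $q$} is obtained by fixing the first $\ell-q$ binary digits of the first coordinate and the first $q$ digits of the second. The lower and upper halves of the $\ell$-boxes are the \emph{$\ell$-tests}. There are $(\ell+1)2^{\ell+1}$ of them, and all are rectangles. Let $o_\ell(Z)$ be the number of $\ell$-tests that contain an odd number of points of $Z$.

Join two points of $Z$ if they lie in a common $\ell$-box, and call $Z$ \emph{$\ell$-connected} if this graph is connected. A test meets at most one component, so $o_\ell$ is additive over the components. It therefore suffices to study connected sets.

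We describe coordinates by tries. For a multiset $S$ of binary strings, let $\|S\|$ be the number of its distinct nonempty prefixes, i.e.\ the number of edges of its trie.

\begin{lemma}\label{lem:tries}
The sum of $2^{-\|S\|}$ over all multisets $S$ of $z$ strings from $\{0,1\}^h$ is at most $(h+1)^z$.
\end{lemma}
\begin{proof}
Insert the strings into the trie in sorted order, and let $k_i\in\{0,\dots,h\}$ be the number of edges added by the $i$-th string. Then $k_1=h$, and for $i>1$ the $i$-th string shares its first $h-k_i$ bits with its predecessor. So a sequence $(k_i)$ arises from at most $2^{\sum k_i}$ multisets, and each of them has $\|S\|=\sum k_i$.
\end{proof}

The next lemma is the core of the construction. Its proof exposes the second coordinates one digit at a time. To keep the tests even, the points must choose their next digits essentially in pairs. This halves the entropy of these choices and gives the factor $\sqrt z$, which determines the dependence on $b$ in the final bound.

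\begin{lemma}[Counting]\label{lem:count}
Let $Z$ consist of $z$ independent uniform points of $[0,1)^2$. Then
\[
\Pr\big[Z\text{ is $\ell$-connected and }o_\ell(Z)<z\big]\ \le\ z!\;2^\ell\Big(8(\ell+2)^3\sqrt z\;2^{-3\ell/2}\Big)^z .
\]
\end{lemma}
\begin{proof}
Let $s_i\in\{0,1\}^\ell$ and $y_i\in\{0,1\}^{\ell+1}$ be the leading digits of the two coordinates of the $i$-th point. The event depends only on the sequences $s=(s_i)$ and $y=(y_i)$. Call a pair $(s,y)$ \emph{bad} if the event occurs.

Fix $s$, and let $S$ be its multiset. Fix also a multiset $T$ of $z$ strings of length $\ell+1$. We count the sequences $y$ with multiset $T$ for which $(s,y)$ is bad. To do so we give every sequence $y$ a weight, bound the total weight from above, and bound the weight of each sequence to be counted from below.

\emph{The weights.} For a string $u$ of length at most $\ell$ and a bit $\beta$, let $\theta(u\beta)$ be the fraction of the strings in $T$ with prefix $u$ that continue with $\beta$. If no string in $T$ has prefix $u$, let $\theta(u\beta)=1/2$. Always $\theta(u0)+\theta(u1)=1$. Put $\eta=1/(2\ell+2)$.

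For an $\ell$-box $B$, let $k_B$ be its number of points, and let $o_B\in\{0,1,2\}$ be the number of its halves with an odd number of points. For an arbitrary sequence $y\in(\{0,1\}^{\ell+1})^z$, define
\[
F(y)=\prod_{q=0}^{\ell}F_q(y),\qquad
F_q(y)=\prod_{\substack{B\text{ of shape }q\\ k_B\ge1}}\Big(2^{1-k_B/2}\;\eta^{o_B}\prod_{i\in B}\sqrt{\theta(y_i[1..q+1])}\Big).
\]
The factor $F_q$ depends only on the first $q+1$ digits of the strings $y_i$.

\emph{The total weight.} Fix the first $q$ digits of all $y_i$. This determines which points lie in which box of shape $q$. The sum of $F_q$ over the choices of the next digits is a product with one factor for each nonempty box.

Consider a box $B$ with $k$ points, whose strings $y_i$ have the common prefix $u$ of length $q$. Let $c_\beta=\sqrt{\theta(u\beta)}$, so that $(c_0+c_1)^2+(c_0-c_1)^2=2$. Choices with $o_B=0$ exist only for even $k\ge2$. Leaving out the factor $2^{1-k/2}$, they contribute
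\[
\sum_{j\text{ even}}\binom kj c_0^{\,j}c_1^{\,k-j}
=\frac{(c_0+c_1)^k+(c_0-c_1)^k}{2}
\le\frac{\big((c_0+c_1)^2+(c_0-c_1)^2\big)^{k/2}}2=2^{k/2-1}.
\]
All other choices contribute at most $\eta(c_0+c_1)^k\le\eta\,2^{k/2}$. So the factor of $B$ is at most $1+2\eta$. There are at most $z$ nonempty boxes of each shape. Summing over the digits, from the last position to the first, we get
\begin{equation}\label{eq:total}
\sum_yF(y)\le(1+2\eta)^{(\ell+1)z}\le e^z .
\end{equation}

\emph{The weight of a bad pair.} Suppose that $y$ has multiset $T$ and $(s,y)$ is bad. Let $m_q$ be the number of nonempty boxes of shape $q$. These boxes are the edges of a bipartite graph $G_q$, whose vertices are the prefixes of length $\ell-q$ in $S$ and the prefixes of length $q$ in $T$.

Let two points share a box of shape $q'$. If $q'\le q$, they agree in the first $\ell-q$ digits of the first coordinate. If $q'\ge q$, they agree in the first $q$ digits of the second. In both cases their edges in $G_q$ have a common vertex. Since $Z$ is $\ell$-connected, every $G_q$ is connected, and so it has at most $m_q+1$ vertices.

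The graphs $G_0,\dots,G_\ell$ together have one vertex for each node of the two tries, except for the at most $z$ leaves of the trie of $T$. Hence
\[
\sum_{q=0}^\ell m_q\ \ge\ \|S\|+\|T\|-z-\ell .
\]
The powers of two in $F(y)$ multiply to $2^{\sum m_q-(\ell+1)z/2}$. The powers of $\eta$ multiply to $\eta^{o_\ell(Z)}\ge\eta^z$. For each $i$, the product $\prod_q\theta(y_i[1..q+1])$ telescopes to the relative frequency of $y_i$ in $T$, which is at least $1/z$. Therefore
\begin{equation}\label{eq:single}
F(y)\ \ge\ 2^{\|S\|+\|T\|-\ell}\Big(\eta\;2^{-(\ell+3)/2}\;z^{-1/2}\Big)^z .
\end{equation}

\emph{The count.} By \eqref{eq:total} and~\eqref{eq:single}, the number of bad pairs with the given $s$ and $T$ is at most
\[
2^{\ell-\|S\|-\|T\|}\Big(2e(\ell+1)\sqrt z\;2^{(\ell+3)/2}\Big)^z .
\]
By Lemma~\ref{lem:tries}, the sum of $2^{-\|T\|}$ over all $T$ is at most $(\ell+2)^z$. Each multiset has at most $z!$ orderings, so the sum of $2^{-\|S\|}$ over all sequences $s$ is at most $z!\,(\ell+1)^z$. Each pair $(s,y)$ has probability $2^{-(2\ell+1)z}$. The lemma follows because $2\sqrt2\,e<8$.
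\end{proof}

\subsection{A point set on which all parities change often}

\begin{theorem}[Odd Rectangles]\label{thm:odd}
For all large $n$, there are a set $P$ of $n$ points in the plane and a distribution on axis-parallel rectangles such that, for an absolute constant $c>0$ and all $Z\subseteq P$,
\[
\lambda(Z)\ \ge\ \frac{c}{\log^4n}\Big(\frac{|Z|}{n}\Big)^{2/3}.
\]
\end{theorem}
\begin{proof}
Let $L$ be the least positive integer with $2^{3L/2}\ge32\,n\,(2L+2)^3$. Then $2^L=\Theta(n^{2/3}\log^2n)$ and $n\le8^L$. Sample $2n$ independent uniform points. An \emph{obstacle} is a pair $(Z,j)$ of a nonempty subset $Z$ of the sample and an integer $0\le j\le L$ such that
\[
|Z|\le8^j,\qquad Z\text{ is $(L+j)$-connected},\qquad o_{L+j}(Z)<|Z| .
\]
A single point lies in $L+j+1$ tests, so an obstacle has $|Z|\ge2$.

Fix $j$ and $2\le z\le8^j$. The sample has at most $(2n)^z/z!$ subsets of size $z$. By Lemma~\ref{lem:count}, the expected number of obstacles with these parameters is at most
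\[
2^{L+j}\Big(16\,n\,(2L+2)^3\,2^{-3L/2}\sqrt{z/8^j}\Big)^z
\ \le\ 2^{L+j}\,2^{-z}\,(z/8^j)^{z/2}
\ \le\ 2^L\,4^{-j}\,z\,2^{-z}.
\]
The sum over $j\ge0$ and $z\ge2$ is at most $2^{L+1}$, which is at most $n$ for large $n$. Fix a sample of distinct points with at most $n$ obstacles. Delete one point of each obstacle, and then further points until exactly $n$ remain. Whether $(Z,j)$ is an obstacle does not depend on the points outside $Z$, so the remaining set $P$ has no obstacle.

To draw a rectangle, choose $j$ uniformly from $\{0,\dots,L\}$ and then choose a uniform $(L+j)$-test. Let $Z\subseteq P$ have $z\ge1$ points, and let $j=\lceil(\log z)/3\rceil$. Then $j\le L$, $z\le8^j$ and $2^j\le2z^{1/3}$. Every $(L+j)$-connected component $Z'$ of $Z$ has $o_{L+j}(Z')\ge|Z'|$, since $(Z',j)$ is not an obstacle. By additivity, $o_{L+j}(Z)\ge z$. Consequently
\[
\lambda(Z)\ \ge\ \frac{z}{(L+1)(2L+1)\,2^{L+j+1}}\ \ge\ \frac{z^{2/3}}{(L+1)(2L+1)\,2^{L+2}},
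\]
and the last denominator is $O(n^{2/3}\log^4n)$.
\end{proof}

\begin{theorem}[Rectangles]\label{thm:plane}
For all large $n$ there is a set of $n$ points in the plane on which, for every block size $b$, every UR structure for the rectangle problem has write cost $\Omega\big((n/b)^{1/3}/\log^4n\big)$.
\end{theorem}
\begin{proof}
For all $z\ge0$ we have $z^{2/3}\ge(3b)^{-1/3}\min\{z,3b\}$. So the point set of Theorem~\ref{thm:odd} satisfies the hypothesis of Theorem~\ref{thm:writes} with $\gamma=c/\big((3b)^{1/3}n^{2/3}\log^4n\big)$.
\end{proof}

Thus cycle trees are optimal within a factor $O(\log^5n)$ for every block size, although they are deterministic, exact, and use the minimum number of mutable bits.

\section{Bounds for Tables with Constant-Time Operations}\label{sec:tables}

Tables give a larger gap. We use columns with different numbers of distinct entries, so that sets of each size are detected by some column. A similar division by size underlies the depth-two circuits for good codes of G\'al, Hansen, Kouck\'y, Pudl\'ak and Viola~\cite{GHKPV12}.

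Given a set $Z$ of rows and a column, call a row of $Z$ \emph{alone} if no other row of $Z$ has the same entry in that column. Each such row gives a different range that meets $Z$ in exactly one row.

\begin{lemma}\label{lem:alone}
Let the entries of a column be independent and uniform in $[N]$, let $Z$ be a set of $z\le N$ rows, and let $0<\kappa\le1$. The probability that at least $\kappa z$ rows of $Z$ are not alone is at most $2^z(z/N)^{\kappa z/2}$.
\end{lemma}
\begin{proof}
Expose the entries of $Z$ in a fixed order. At least half of the rows that are not alone repeat an earlier entry. Whatever the earlier entries are, a row does so with probability at most $z/N$. Take a union bound over the set of repeating rows.
\end{proof}

\begin{theorem}[Tables]\label{thm:tables}
For every integer $1\le k\le(\log n)/10$, there is a table with $n$ rows and $d=8k^2$ columns on which every UR structure has write cost $\Omega\big(n^{1-2/k}/(db)\big)$.
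\end{theorem}
\begin{proof}
For each $i\in[k]$, create $8k$ columns of \emph{class $i$}, with independent uniform entries from $[N_i]$, where $N_i=\lceil n^{(i+1)/k}\rceil$. For a set $Z$ of $z\ge1$ rows, choose $i\in[k]$ with $n^{(i-1)/k}\le z\le n^{i/k}$. Say that $Z$ \emph{fails} if fewer than $z/2$ of its rows are alone in each column of class $i$. Since $z/N_i\le n^{-1/k}$, Lemma~\ref{lem:alone} with $\kappa=1/2$ bounds the probability of this by
\[
\big(2\,n^{-1/(4k)}\big)^{8kz}=\big(2^{8k}/n^2\big)^z .
\]
There are at most $n^z$ sets of size $z$, and $2^{8k}/n\le n^{-1/5}\le1/4$. So some set fails with probability at most $\sum_{z\ge1}4^{-z}<1$. Fix a table in which no set fails.

To draw a range, choose a uniform column, and then a uniform value from the set $[N_i]$ of its class. The range may be empty. For $Z$ and $i$ as above,
\[
\lambda(Z)\ \ge\ \frac1d\cdot\frac{z/2}{N_i}\ \ge\ \frac{n^{-2/k}}{4d}.
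\]
Corollary~\ref{cor:gap} gives the bound. Finally, we rename the entries of each column so that they lie in $[n]$, which does not change the ranges.
\end{proof}

We combine this with Observation~\ref{obs:whi}, for $k=\lceil2/\eps\rceil$.

\begin{corollary}[Separation]\label{cor:sep}
For every fixed $\eps>0$, the table problem with $O(\eps^{-2})$ columns has a linear-space WHI solution with constant worst-case time per operation on a RAM. Every UR solution needs $\Omega(n^{1-\eps}/b)$ expected amortized block-writes per update.
\end{corollary}

For $k=\lfloor(\log n)/10\rfloor$, the bound of Theorem~\ref{thm:tables} is $\Omega(n/(b\log^2n))$. No UR structure is then much better than rewriting all $n$ marks after each update, while the WHI structure changes one bit. At the other end, three columns already force a polynomial cost (Appendix~\ref{app:three}).

The rows in Theorem~\ref{thm:tables} are distinct, since no set of two rows fails. Viewed as points of $[n]^d$, they give an instance in which every range is cut out by an axis-parallel box. So for boxes in a fixed dimension $d$, the UR write cost is at least $n^{1-O(1/\sqrt d)}/b$.

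\section{Bounds for All Range Spaces based on Parity Bases}\label{sec:bases}

Cycle trees store parities and are nearly optimal. We show that this is no accident. For a basis $\mathcal B$ of $\F_2^P$ and a range $R$, let $\operatorname{cr}(\mathcal B,R)$ be the number of sets $Z\in\mathcal B$ for which $|Z\cap R|$ is odd. Define
\[
\sigma=\min_{\mathcal D}\ \max_{R\in\R}\ \E_{\mathcal B\sim\mathcal D}\big[\operatorname{cr}(\mathcal B,R)\big],
\]
where $\mathcal D$ ranges over the distributions on bases. This generalizes the crossing number of spanning trees~\cite{CW89}, since the edges of a spanning tree together with one singleton form a basis.

\begin{theorem}[Characterization]\label{thm:char}
For every range space, the least write cost $t^*$ of an exact UR structure satisfies
\[
\frac{\sigma}{(b+2)(1+\ln n)}\ \le\ t^*\ \le\ \sigma .
\]
\end{theorem}
\begin{proof}
For the upper bound, use the seed to draw a basis from an optimal distribution, and store its $n$ parities. They determine $x$, and $\flip(R)$ toggles $\operatorname{cr}(\mathcal B,R)$ of them.

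For the lower bound, the minimax theorem gives a distribution $\mu$ on the ranges with $\sum_{Z\in\mathcal B}\lambda(Z)\ge\sigma$ for every basis $\mathcal B$. Choose a basis $Z_1,\dots,Z_n$ greedily, where $Z_i$ minimizes $\lambda$ outside the span of $Z_1,\dots,Z_{i-1}$. Given an exact UR structure with write cost $t$, fix a seed for which $\phi=\phi_r$ is injective and $\E[\dist(\phi(X),\phi(X+R))]\le t$, with $R\sim\mu$.

Let $1\le k\le n$, and let $Y$ be uniform in the $k$-dimensional space of vectors orthogonal to $Z_1,\dots,Z_{n-k}$. Then $\Pr[\langle Z,Y\rangle=1]$ is zero if $Z$ lies in the span of these sets, and $1/2$ otherwise. The greedy choice gives $\lambda(Z)\ge2\lambda(Z_{n-k+1})\Pr[\langle Z,Y\rangle=1]$ for all $Z$. Applying Lemma~\ref{lem:parseval} to both $R$ and $Y$, we get
\[
t\ \ge\ 2\lambda(Z_{n-k+1})\,D,\qquad\text{where } D=\E\big[\dist(\phi(X),\phi(X+Y))\big].
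\]
Given $X$, the content $\phi(X+Y)$ has entropy $k$. We can encode it by listing the address and content of each block that differs from $\phi(X)$, with a one before each item and a zero at the end. This code is prefix-free, so $k\le(2b+1)D+1$. Also $D\ge\Pr[Y\ne0]\ge1/2$, and hence $k\le(2b+3)D$. It follows that $\lambda(Z_{n-k+1})\le(b+2)\,t/k$. Summing over $k$ gives $\sigma\le(b+2)(1+\ln n)\,t$.
\end{proof}

For $b=O(\log n)$, nonlinear encodings and extra space therefore save at most a factor $O(\log^2n)$ in writes over storing $n$ parities.

\begin{thebibliography}{99}\small
\bibitem{AO95} A.~Andersson and T.~Ottmann. New tight bounds on uniquely represented dictionaries. \emph{SIAM J. Comput.} 24, 1995.
\bibitem{BFKKL22} M.~A. Bender, M.~Farach-Colton, J.~Kuszmaul, W.~Kuszmaul, and M.~Liu. On the optimal time/space tradeoff for hash tables. \emph{STOC}, 2022.
\bibitem{BCKO08} M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars. \emph{Computational Geometry: Algorithms and Applications}, 3rd edition. Springer, 2008.
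\bibitem{BG07} G.~E. Blelloch and D.~Golovin. Strongly history-independent hashing with applications. \emph{FOCS}, 2007.
\bibitem{BGV08} G.~E. Blelloch, D.~Golovin, and V.~Vassilevska. Uniquely represented data structures for computational geometry. \emph{SWAT}, 2008.
\bibitem{BL15} J.~Brody and K.~G. Larsen. Adapt or die: Polynomial lower bounds for non-adaptive dynamic data structures. \emph{Theory of Computing} 11, 2015.
\bibitem{BP03} N.~Buchbinder and E.~Petrank. Lower and upper bounds on obtaining history independence. \emph{CRYPTO}, 2003.
\bibitem{CW89} B.~Chazelle and E.~Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. \emph{Discrete Comput. Geom.} 4, 1989.
\bibitem{CGPSSW18} T.~Chu, Y.~Gao, R.~Peng, S.~Sachdeva, S.~Sawlani, and J.~Wang. Graph sparsification, spectral sketches, and faster resistance computation, via short cycle decompositions. \emph{FOCS}, 2018.
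\bibitem{FH21} M.~Freedman and M.~Hastings. Building manifolds from quantum codes. \emph{Geom. Funct. Anal.} 31, 2021.
\bibitem{GHKPV12} A.~G\'al, K.~A. Hansen, M.~Kouck\'y, P.~Pudl\'ak, and E.~Viola. Tight bounds on computing error-correcting codes by bounded-depth circuits with arbitrary gates. \emph{STOC}, 2012.
\bibitem{Gol09} D.~Golovin. B-Treaps: A uniquely represented alternative to B-Trees. \emph{ICALP}, 2009.
\bibitem{HHMPR05} J.~D. Hartline, E.~S. Hong, A.~E. Mohr, W.~R. Pentney, and E.~C. Rocke. Characterizing history independent data structures. \emph{Algorithmica} 42, 2005.
\bibitem{KN06} S.~Khot and A.~Naor. Nonembeddability theorems via Fourier analysis. \emph{Math. Ann.} 334, 2006.
\bibitem{Kus23} W.~Kuszmaul. Strongly history-independent storage allocation: New upper and lower bounds. \emph{FOCS}, 2023.
\bibitem{Lar12} K.~G. Larsen. The cell probe complexity of dynamic range counting. \emph{STOC}, 2012.
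\bibitem{LR21} J.~Lau and A.~Ritossa. Algorithms and hardness for multidimensional range updates and queries. \emph{ITCS}, 2021. arXiv:2101.02003.
\bibitem{LLYZ23} T.~Li, J.~Liang, H.~Yu, and R.~Zhou. Tight cell-probe lower bounds for dynamic succinct dictionaries. \emph{FOCS}, 2023. arXiv:2306.02253.
\bibitem{LLR95} N.~Linial, E.~London, and Y.~Rabinovich. The geometry of graphs and some of its algorithmic applications. \emph{Combinatorica} 15, 1995.
\bibitem{NT01} M.~Naor and V.~Teague. Anti-persistence: History independent data structures. \emph{STOC}, 2001.
\bibitem{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{SS23} R.~Safavi and M.~P. Seybold. B-Treaps revised: Write efficient randomized block search trees with high load. arXiv:2303.04722, 2023.
\bibitem{SA96} R.~Seidel and C.~R. Aragon. Randomized search trees. \emph{Algorithmica} 16, 1996.
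\bibitem{Sny77} L.~Snyder. On uniquely represented data structures. \emph{FOCS}, 1977.
\bibitem{ST94} R.~Sundar and R.~E. Tarjan. Unique binary-search-tree representations and equality testing of sets and sequences. \emph{SIAM J. Comput.} 23, 1994.
\end{thebibliography}

\appendix

\section{Two Snapshots: Approximate History Independence}\label{app:approx}

One might hope to escape the lower bounds by hiding the history only approximately, or only from efficient observers. We show that they hold as soon as the observer can compare two snapshots for equality.

Consider a structure that may use fresh coins in every operation, in addition to its seed. Call it \emph{$\eta$-restoring} if the following holds for all update sequences $A$ and $B$ of length at most $3n$, where $B$ has no net effect on the logical state. In a run of $A$ followed by $B$, the contents of EM and MM before and after $B$ are equal with probability at least $1-\eta$.

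If this fails, the equality test distinguishes $B$ from the empty sequence with advantage more than $\eta$. So strong history independence gives $\eta=0$. For structures of polynomial size, its statistical and computational versions give a negligible $\eta$.

\begin{lemma}
Suppose that an $\eta$-restoring structure uses a fixed set of $s$ blocks, and that each update in each sequence writes at most $t$ blocks in expectation. Under the hypothesis of Theorem~\ref{thm:writes}, we have $t+2\eta s\ge\gamma\,(0.015\,n-1)$.
\end{lemma}
\begin{proof}
Let $A_x$ be the sequence that flips the points of $x$ one at a time, in a fixed order. Let $r$ consist of the seed, the initial memory, and an independent string of coins $\omega_x$ for every state $x$. Define $\phi_r(x)$ as the content of EM after running $A_x$ from the initial memory with the coins $\omega_x$.

Let $R$ be a nonempty range and $x'=x+R$. Run the four parts $A_x$, $\flip(R)$, $A_{x'}$, $A_{x'}$. Use $\omega_x$ in the first part, $\omega_{x'}$ in the last, and fresh coins in between. Since $x\ne x'$, this run has the correct distribution.

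The first three parts have no net effect. So with probability at least $1-\eta$ they restore the initial memory, and then the final content of EM is $\phi_r(x')$. The last two parts have no net effect either. So with probability at least $1-\eta$ the final content equals the content after $\flip(R)$. If both events occur, then $\flip(R)$ has turned $\phi_r(x)$ into $\phi_r(x')$. Otherwise the two contents differ in at most $s$ blocks. Hence $\E_r[\dist(\phi_r(x),\phi_r(x'))]\le t+2\eta s$.

Inequality~\eqref{eq:fixedseed} holds for every map $\phi$. The entropy bound in the proof of Theorem~\ref{thm:writes} uses only that $\phi_r(X)$ is the content of EM after $A_X$. So that proof applies with $t+2\eta s$ in place of the write cost.
\end{proof}

\section{Additional Proofs}\label{app:three}

\begin{theorem}
For all large $n$, there is a table with $n$ rows and three columns on which every UR structure has write cost $\Omega(n^{1/4}/b)$.
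\end{theorem}
\begin{proof}
Draw all entries independently and uniformly from $[N]$, where $N=\lceil32\,n^{3/4}\rceil$. Let $1\le z\le n^{1/4}$. By Lemma~\ref{lem:alone} with $\kappa=1$, the expected number of sets of $z$ rows in which no row is alone in any column is at most
\[
\Big(\frac{en}z\Big)^z\,8^z\Big(\frac zN\Big)^{3z/2}
=\Big(\frac{8e\,n\sqrt z}{N^{3/2}}\Big)^z
\le\Big(\frac{8e}{32^{3/2}}\Big)^z\le 8^{-z}.
\]
These numbers sum to less than one, so some table has no such set.

With probability $1/4$, let the random range be a uniform single row. Otherwise choose a uniform column and a uniform value from $[N]$. If $1\le|Z|\le n^{1/4}$, then some row of $Z$ is alone in some column, and $\lambda(Z)\ge1/(4N)$. If $|Z|>n^{1/4}$, the single rows give $\lambda(Z)\ge n^{-3/4}/4$. Corollary~\ref{cor:gap} applies with $\delta=1/(4N)$.
\end{proof}

\end{document}
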